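\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hi}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
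\newcommand{\cQ}{\mathcal Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bH}{\mathbf H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newcommand{\ua}{\underline a}
\newcommand{\ub}{\underline b}

\begin{document}
\title[The Hilbert scheme along determinantal loci]{The Hilbert scheme along the locus of zero dimensional determinantal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W(\ub;\ua)$ be the locus of zero dimensional schemes in $\PP^c$ defined by the maximal minors of a $t\times(t+c-1)$ matrix of forms of degrees $a_j-b_i$, in characteristic zero. For all degrees and all $c\ge3$ we express the tangent and obstruction spaces of the postulation Hilbert scheme at a general point of $W(\ub;\ua)$ by Koszul homology.

For equal $b_i$ and $c\ge10$ (in most cases $c\ge7$) we then decide generic smoothness along $W(\ub;\ua)$ for every $t$ and every $\ua$. It holds, with an explicit codimension of $W(\ub;\ua)$, with exactly one exception. The exception is $W(0,0;1,\dots,1,2,2)$. It lies in the singular locus for every $c\ge5$, and on at least two irreducible components for every $c\ge6$.
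\end{abstract}
\maketitle

\section{Introduction}

This paper is about the deformations of a general determinantal set of points, in particular those which are not determinantal. Fix $t\ge2$ and integers $a_0\le\dots\le a_{t+c-2}$ and $b_1\le\dots\le b_t$. Let $W=W(\ub;\ua)$ be the locus of generically complete intersection schemes $X\subset\PP^n$ of codimension $c$ whose ideal is generated by the maximal minors of a $t\times(t+c-1)$ matrix of forms of degrees $a_j-b_i$. It lies in $\Hi(\PP^n)$, which denotes the Hilbert scheme if $n>c$ and the postulation Hilbert scheme if $n=c$. Kleppe \cite{K11} considers three questions.
\begin{enumerate}
\item Is $\overline W$ an irreducible component of $\Hi(\PP^n)$?
\item If not, what is its codimension?
\item Is $\Hi(\PP^n)$ smooth at a general point of $W$?
\end{enumerate}

For $c=2$ the answer to (1) and (3) is yes (\cite{El}, \cite[Thm.~4.10]{K11}). After \cite{KMMNP,KM05,KM11}, the same answer was obtained for $n-c\ge2$, under weak numerical conditions, by Kleppe \cite{K14} and by Faenzi and Fania \cite{FF}. See \cite{KM23} for a summary and for smaller minors. For $n=c$, the main result of \cite{K11} (Thm.~4.19, with Prop.~4.24) treats $3\le c\le6$. It gives smoothness and the codimension provided certain $\Ext$-groups, or kernels of maps between them, vanish. The generalizations in \cite{K18} have hypotheses of the same kind, and in examples these are mostly checked by computer.

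Our first result holds for all degrees and all $c\ge3$. It computes the defect of the tangent space, and the obstruction space, as graded pieces of one Koszul hyperhomology (Theorem~\ref{tangent}, Corollary~\ref{general}). We then evaluate the defect when $b_1=\dots=b_t$, as is the case in all examples of \cite{K11}. Normalize to $b_i=0$, and call $\ua$ \emph{exceptional} if it has the form $(1,\dots,1,m)$ or $(1,\dots,1,2,m)$. For $n=c$ the main results are the following (Theorems~\ref{main} and~\ref{obstructed}, Corollary~\ref{component}).
\begin{itemize}
\item For $c\ge6$, $\overline W$ is a component if and only if either $\ua$ is not exceptional, or $t=2$ and $\ua=(1,\dots,1,m)$ with $m\ne2$.
\item For $c\ge7$, and apart from the next case, $\Hi(\PP^c)$ is generically smooth along $W$ and the codimension of $W$ is given by an explicit formula. Here we need $c\ge10$ if $t\ge4$ and $\ua=(1,\dots,1,m)$ with $m\ge3$.
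\item For $t=2$, $\ua=(1,\dots,1,2,2)$ and $c\ge5$, the answer to (3) is \emph{no}. For $c\ge6$, at least two components contain $W$.
\end{itemize}
Reducible postulation Hilbert schemes of points are known, see \cite{Mi}, but we know of no earlier example in which the \emph{general} determinantal set of points is obstructed. We also treat curves (Proposition~\ref{curves}), and we settle the case in $\PP^3$ left undecided in \cite[Ex.~4.23]{K11} (Example~\ref{open}). We do not obtain a numerical classification for unequal $b_i$ or for small $c$, and we do not know whether (3) can fail for $c=3$ or $4$.

Two ideas are taken from Kleppe's work: deleting columns and moving $X$ inside the larger scheme \cite{K11}, and comparing deformations of $X$ with those of the cokernel of the matrix \cite{K14}. Theorem~\ref{tangent} computes the kernel and cokernel of his comparison map. Its proof uses the Kempf--Weyman technique \cite{We}, in the spirit of \cite{FF}. The induction in Section~4 is a form of the Horace method \cite{Hi}.

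\medskip
\noindent{\bf Notation.} The field $k$ is algebraically closed of characteristic zero, $R=k[x_0,\dots,x_n]$ and $\fm=(x_0,\dots,x_n)$. Projective spaces and Grassmannians of a vector space parameterize quotients. We write $S_p$ for symmetric powers and $S_\mu$ for Schur functors. The scheme $X=\Proj(A)$, $A=R/I$, is \emph{unobstructed} if $\Hi(\PP^n)$ is smooth at $(X)$. For determinantal $X$ the tangent space at $(X)$ is $\Hom(I,A)_0$, and deformations in $\Hi(\PP^n)$ preserve the Hilbert function \cite[(1.1)]{K11}. The codimension of $W$ is $\dim_{(X)}\Hi(\PP^n)-\dim W$ for $X$ general in $W$.

\section{Background}

Consider a graded map
$$\varphi:G=\bigoplus_{j=0}^{g-1}R(-a_j)\longrightarrow F=\bigoplus_{i=1}^tR(-b_i),\qquad c=g-t+1\ge0,$$
and write $G=\bar G\otimes_kR$ and $F=\bar F\otimes_kR$. Put $M=\coker\varphi$, $I=I_t(\varphi)$, $A=R/I$, $X=\Proj(A)$ and
$$\ell=\sum a_j-\sum b_i,\qquad \nu=\ell-n-1,\qquad \lambda=\sum_j\dim M_{a_j}-\sum_i\dim M_{b_i}+1 .$$
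The number $\lambda$ is the expected dimension $\lambda_c+K_3+\dots+K_c$ of $W$ used in \cite{K11}, see \cite[Rem.~3.9]{K14}. We write $\bR$ for the polynomial ring in the entries of a generic $t\times g$ matrix, and $\bI,\bA,\bM$ for the objects attached to that matrix. The map $\varphi$ makes $R$ an $\bR$-algebra.

We use the following standard facts for $c\ge1$ (\cite{BV}, \cite[A2.6]{Ei}). The ring $\bA$ is a normal domain. It and its rank one modules $S_q\bM$, $1\le q\le c$, are perfect of grade $c$, resolved by the generalized Eagon--Northcott complexes. For $q\ge c$ the complex $\wedge^\bullet G\otimes S_{q-\bullet}F$ resolves $S_q\bM$. If $I$ has codimension $c$, the resolutions of the perfect modules stay exact over $R$. Then $S_qM$ is a maximal Cohen--Macaulay $A$-module for $1\le q\le c$, and for $c\ge2$
\begin{equation}\label{can}
\Ext^c_R(A,R)=S_{c-1}M(\ell),\qquad K_A=S_{c-1}M(\nu).
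\end{equation}

We call $\varphi$ \emph{regular} if $I$ has codimension $c$, $1\le c\le n$, and $I_{t-1}(\varphi)$ has no zero in $\PP^n$. For $n=c$ this just says $(X)\in W$. If $\varphi$ is regular, then $L=\widetilde M$ is a line bundle on $X$ and there is an exact sequence of bundles
\begin{equation}\label{conormal}
0\to\cN_X^*\otimes L\to G\otimes\cO_X\to F\otimes\cO_X\to L\to0 .
\end{equation}
If $a_0>b_t$ and $\varphi$ is general, then $I_{t-1}(\varphi)$ has no zero when $2(c+1)>n$, and $X$ is then smooth of codimension $c$ by Bertini's theorem.

For $p\ge1$ the hook Schur functor is
\begin{equation}\label{hook}
\begin{split}
S_{p,1}M&=\ker(M\otimes S_pM\to S_{p+1}M)\\
&=\coker(\wedge^3M\otimes S_{p-2}M\to\wedge^2M\otimes S_{p-1}M).
\end{split}
\end{equation}
It is a functorial direct summand of $M^{\otimes(p+1)}$, so it commutes with base change. The complex
$$C_p(\varphi):\quad G\otimes S_pM\to F\otimes S_pM\to S_{p+1}M$$
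has $H_0=0$ and $H_1=S_{p,1}M$. We denote its $H_2$ by $P_p(\varphi)$.

Let $Q$ be the universal rank two quotient on $\mathbb G=\operatorname{Gr}(\bar F,2)$. On $\Spec R\times\mathbb G$, the map $\varphi$ induces $G\otimes Q^*\to\cO$, and hence a Koszul complex. For $\mu=(\mu_1\ge\mu_2)\in\mathbb Z^2$ we define graded $R$-modules
$$T_i^\mu(\varphi)=\mathbb H^{-i}\big(\mathbb G,\wedge^\bullet(G\otimes Q^*)\otimes S_\mu Q\big).$$
They are supported on $V(I_{t-1}(\varphi))$. If $t=2$, then $\mathbb G$ is a point and $T^\mu_i(\varphi)$ is $S_\mu\bar F$ tensored with the $i$-th Koszul homology of the $2g$ entries of $\varphi$.

\begin{proposition}\label{generic}
Let $p\ge1$.

{\rm(i)} For the generic matrix there is an isomorphism $\Psi:\bI\otimes S_{p+1}\bM\to P_p$ with $\Psi(\det\varphi_J\otimes yu)=\adj(\varphi_J)(y)\otimes u$. Here $\varphi_J$ is a $t\times t$ submatrix, $y\in F$ and $u\in S_p\bM$.

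{\rm(ii)} $T_i^{(p,1)}(\varphi)=\Tor_i^{\bR}(S_{p,1}\bM,R)$ for every $\varphi$. In particular $T_0^{(p,1)}(\varphi)=S_{p,1}M$.

{\rm(iii)} If $\varphi$ is regular and $p\le n$, there is an exact sequence
$$0\to T_2^{(p,1)}(\varphi)\to I\otimes S_{p+1}M\xrightarrow{\Psi}P_p(\varphi)\to T_1^{(p,1)}(\varphi)\to0 .$$
\end{proposition}

\begin{proof}
(i) Let $0\to\cR\to\bar F\otimes\cO\to\cO(1)\to0$ be the tautological sequence on $\PP(\bar F)$. Let $Z\subset\Spec\bR\times\PP(\bar F)$ be the zero scheme of $G\to\cO(1)$. It is the vector bundle over $\PP(\bar F)$ with algebra of functions $\Sym(\bar G\otimes\cR^*)$. By Bott's theorem, $S_i\cR^*(q)$ has no higher cohomology on $Z$ for $i,q\ge0$.

Take cohomology of the Koszul resolution $\wedge^\bullet G\otimes\cO(q-\bullet)$ of $\cO_Z(q)$. Its $H^{t-1}$-terms lie in homological degrees $\ge q+1$. Hence
\begin{equation}\label{sections}
H^0(\cO_Z(q))=S_q\bM\qquad(q\ge1).
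\end{equation}
It follows that $\cR(p)$ has no higher cohomology on $Z$ either, and that its module of sections is $\ker(F\otimes S_p\bM\to S_{p+1}\bM)$.

On $Z$, the induced map $\sigma:G\to\cR$ is locally a generic matrix. So $\coker\sigma$ is resolved by the Buchsbaum--Rim complex. Omitting the factor $\wedge^tF^*$, its terms to the left of $G$ are $\wedge^{t+i}G\otimes S_i\cR^*(1)$, $i\ge0$. Twist by $\cO(p)$ and take sections. We find that $(\coker\sigma)(p)$ has no higher cohomology, that its module of sections is $S_{p,1}\bM$, and that
$$\wedge^{t+1}G\otimes H^0(Z,\cR^*(p+1))\to\wedge^tG\otimes S_{p+1}\bM\to P_p\to0$$
is exact, the last map being given by adjugates. The kernel of $F^*(p+1)\to\cR^*(p+1)$ is $\cO(p)$, so $F^*\otimes S_{p+1}\bM$ maps onto $H^0(Z,\cR^*(p+1))$. Since $\wedge^{t+1}G\otimes F^*\to\wedge^tG$ presents $\bI$, we get (i).

(ii) Let $Z'\subset\Spec\bR\times\mathbb G$ be the zero scheme of $G\to Q$. It is a vector bundle over $\mathbb G$, resolved by $\wedge^\bullet(G\otimes Q^*)$. The bundle $\PP(Q)$ over $Z'$ is also the zero scheme of $G\to\cO_{\PP(\cR)}(1)$ in the bundle $\PP(\cR)$ over $Z$. Consider $\cO(p)\otimes\cO_{\PP(\cR)}(1)=\cO(p-1)\otimes\det Q$ on it. Its derived direct image on $Z'$ is $S_{p,1}Q$. Its derived direct image on $Z$ is $(\coker\sigma)(p)$, by the case $q=1$ of \eqref{sections}, applied to $\sigma$. Thus $R\Gamma(Z',S_{p,1}Q)=S_{p,1}\bM$. Now apply $-\otimes^L_{\bR}R$.

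(iii) For $q=p,p+1$, the module $S_q\bM$ has projective dimension at most $n+1$. It is locally free over $\bA$ off $V(I_{t-1})$, so its higher $\Tor$'s with $R$ have finite length. They vanish by the acyclicity lemma. Hence $C_p(\varphi)$ is the derived base change of the generic complex, and (iii) follows from (i) and (ii).
\end{proof}

\section{The tangent space along the determinantal locus}

Put $E=\coker(F^*\otimes M\to G^*\otimes M)$. Differentiating the maximal minors gives a map $E\to\Hom(I,A)$. Its image in degree zero consists of the first order deformations which come from deforming $\varphi$. In this section $T_i$ means $T_i^{(c-2,1)}(\varphi)$.

\begin{theorem}\label{tangent}
Suppose that $I$ has codimension $c\ge3$, and put $\bH=S_{c-2,1}\bM$. There is an exact sequence, natural in the $\bR$-algebra $R$,
\begin{equation}\label{four}
0\to\Ext^{c+1}_{\bR}(\bH,R)(-\ell)\to E\to\Hom(I,A)\to\Ext^{c+2}_{\bR}(\bH,R)(-\ell)\to0 .
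\end{equation}
If $\varphi$ is regular, then $\dim E_0=\lambda$ and the degree zero part of \eqref{four} is
$$0\to(T_{c-n})_\nu^*\to E_0\to\Hom(I,A)_0\to(T_{c-n+1})_\nu^*\to0 .$$
If moreover $n=c$, the obstruction space $\Ext^1_A(I/I^2,A)_0$ is dual to $(T_2)_\nu$.
\end{theorem}

\begin{proof}
Put $K=S_{c-1}M$. By \eqref{can} and change of rings, $\Ext^i_{\bA}(-,K)=\Ext^{i+c}_{\bR}(-,R)(-\ell)$ on $\bA$-modules. On perfect modules of grade $c$, this functor vanishes for $i>0$ and commutes with base change for $i=0$. In the generic case, reflexivity shows that multiplication induces isomorphisms
$$M\simeq\Hom_{\bA}(S_{c-2}\bM,K),\qquad A\simeq\Hom_{\bA}(S_{c-1}\bM,K).$$
So these hold over $R$ as well. Hence $R\Hom_{\bA}(-,K)$ transforms the generic complex $C_{c-2}$ into
\begin{equation}\label{dual}
A\to F^*\otimes M\to G^*\otimes M .
\end{equation}
The generic complex has $H_1=\bH$ and $H_2=\bI\otimes S_{c-1}\bM$, and $\Hom_{\bA}(H_2,K)=\Hom(I,A)$. The resulting long exact sequence gives \eqref{four}. It also shows that \eqref{dual} is injective on the left and has middle cohomology $\Ext^c_{\bR}(\bH,R)(-\ell)$.

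To see that the middle map of \eqref{four} is the derivative, we need
$$\eta(\adj(\varphi_J)y)=\tr(\adj(\varphi_J)\eta_J)\,y\quad\text{in }M$$
for $\eta\in\Hom(G,F)$ and $y\in F$. It suffices to check this at the generic point of $\Spec\bA$. There it is clear, since $\adj(\varphi_J)$ factors through the one-dimensional quotient $\bM$ of $F$.

If $\varphi$ is regular, the $T_i$ have finite length. Then Proposition~\ref{generic}(ii) gives $\Ext^j_{\bR}(\bH,R)=\Ext_R^{n+1}(T_{j-n-1},R)$, whose part of degree $-\ell$ is $(T_{j-n-1})^*_\nu$. This yields the second sequence. It also shows that \eqref{dual} is exact in the middle, whence $\dim E_0=\lambda$.

Finally let $n=c$. As $A=R\Hom_A(K,K)$ and $\Tor_1^A(I/I^2,K)$ has finite length, we have $\Ext^1_A(I/I^2,A)=\Ext^1_A(I\otimes K,K)$. By local duality its degree zero part is dual to $H^0_\fm(I\otimes K)_\nu$. This is $(T_2)_\nu$ by Proposition~\ref{generic}(iii), because $P_{c-2}(\varphi)$ has positive depth.
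\end{proof}

\begin{corollary}\label{general}
Let $c\ge3$, let $\varphi$ be general and suppose that it is regular (which is automatic if $n=c$ and $W\neq\emptyset$). Then $\dim W=\lambda-\dim(T_{c-n})_\nu$. The codimension of $W$ is at most $\dim(T_{c-n+1})_\nu$, with equality if and only if $X$ is unobstructed. Moreover $(T_{c-n+1})_\nu=0$ if and only if $\overline W$ is a generically smooth component. In that case every infinitesimal deformation of $X$ in $\Hi(\PP^n)$ comes from deforming $\varphi$.
\end{corollary}

\begin{proof}
Consider the morphism from the space of regular matrices to $\Hi(\PP^n)$. By generic smoothness, its differential at $\varphi$ has rank $\dim W$. Its image is that of $E_0$. If the differential is onto, the morphism is smooth at $\varphi$. Now apply Theorem~\ref{tangent}.
\end{proof}

\begin{example}
Let $t=2$, $n=c=3$, $\ub=0$ and $\ua=(1,2,3,m)$ with $m\ge3$. The first two columns define an artinian complete intersection $B$ with Hilbert function $(1,2,1)$. So $T_1=B(-3)^2\oplus B(-m)^2$. In degree $\nu=m+2$ this has dimension $4$ for $m=3$ and $2$ for $m>3$. These are the codimensions found by computer in \cite[Ex.~4.22]{K11}.
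\end{example}

When $(T_1)_\nu\neq0$ we shall use the following estimate.

\begin{proposition}\label{estimate}
Let $n=c\ge5$ and $r\in\{1,2\}$. Let $\varphi':G'\to F$ be obtained by deleting columns $f_1,\dots,f_r$ of degrees $m_1,\dots,m_r$. Let $V$, $M'$, $\lambda'$ be its scheme, cokernel and expected dimension. If $\varphi'$, $(\varphi',f_1)$ and $\varphi$ are regular, then
$$\dim\Hom(I,A)_0\le\lambda'+r\deg X+\dim T_1^{(c-2,1)}(\varphi')_\nu+\sum_{i=1}^r\dim(S_{c-3,1}M')_{\nu-m_i}.$$
\end{proposition}

\begin{proof}
The kernel of $\Hom(I,A)_0\to\Hom(I_V,A)_0$ lies in $H^0(\cN_{X/V})$, of dimension $r\deg X$. So it remains to bound $\dim\Hom(I_V,A)_0$.

Let $P'=\ker(G'\otimes S_{c-2}M\to F\otimes S_{c-2}M)$ and $K=S_{c-1}M$. By \eqref{conormal} for $V$, the map $\Psi:I_V\otimes K\to P'$ is an isomorphism off $\fm$. Let $D$ be its cokernel. Applying $\Hom_A(-,K)$ we get
$$0\to\Hom(P',K)_0\to\Hom(I_V,A)_0\to D_\nu^*\to0 .$$
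The map $G'^*\otimes M\to\Hom(P',K)$ is onto, because $(G'\otimes S_{c-2}M)/P'$ has positive depth. So the first term comes from deforming $\varphi'$ and has dimension at most $\lambda'$.

To bound $D_\nu$, put $B_q=S_qM'$, so that $S_qM=B_q/\sum f_iB_{q-1}$. Put $Z=\ker(F\otimes B_{c-3}\to B_{c-2})$, so that $Z/\varphi'(G'\otimes B_{c-3})=S_{c-3,1}M'$. Let $\Xi\subset G'\otimes B_{c-2}$ be the preimage of $P'$.

We claim that $\varphi'(\Xi)\subset\sum f_iZ$. For $\xi\in\Xi$ write $\varphi'(\xi)=\sum f_i\eta_i$ with $\eta_i\in F\otimes B_{c-3}$. The images $e_i\in B_{c-2}$ of the $\eta_i$ satisfy $\sum f_ie_i=0$. The map $f_1:B_{c-2}\to B_{c-1}$ is injective, since its source is Cohen--Macaulay and it is generically injective. If $r=2$, the same holds for $f_2:B_{c-2}/f_1B_{c-3}\to B_{c-1}/f_1B_{c-2}$. So $e_1=0$ if $r=1$, and $(e_1,e_2)=(f_2u,-f_1u)$ with $u\in B_{c-3}$ if $r=2$. In the latter case lift $u$ to $\tilde u\in F\otimes B_{c-4}$ and replace $(\eta_1,\eta_2)$ by $(\eta_1-f_2\tilde u,\eta_2+f_1\tilde u)$. This proves the claim.

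Let $\Xi'=P_{c-2}(\varphi')+\sum f_i(G'\otimes B_{c-3})$. By the claim, $\Xi/\Xi'$ is a subquotient of $\bigoplus_iS_{c-3,1}M'(-m_i)$. By Proposition~\ref{generic}(iii), the image of $\Xi'$ in $D$ is a quotient of $T_1^{(c-2,1)}(\varphi')$. The estimate follows.
\end{proof}

\section{Vanishing results}

From now on $b_1=\dots=b_t=0$ and $a_j=1+\alpha_j$ with $\alpha_j\ge0$. In this section we put
$$|\alpha|=\sum\alpha_j,\qquad\bar\alpha=\max\alpha_j,\qquad N=n+1,\qquad\delta=n-c .$$
Thus there are $N$ variables and $g=t+N-2-\delta$ columns. For general $\varphi$, the ideal $I_{t-1}(\varphi)$ has no zero in $\PP^n$ if $2\delta\le N$.

Call $\mu$ \emph{$0$-admissible} if $\mu_2\ge0$ and $|\mu|\ge N-3$, and \emph{$1$-admissible} if $\mu_2=1$ and $|\mu|\ge N-2$. For $i=0,1$, let $\ve_i=\ve_i(N,\alpha)$ be the infimum of the integers $e$ with the following property: for each $i$-admissible $\mu$ and each $j>t-2+|\alpha|+e$, we have $T^\mu_i(\varphi)_j=0$ for general $\varphi$. By semicontinuity, each such vanishing may be checked on a single matrix, however degenerate.

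\begin{lemma}\label{bott}
{\rm(i)} If $\mu_2\ge-1$, then $T_i^\mu(\varphi)=0$ for $i<0$.

{\rm(ii)} If $\alpha=0$ and $2\delta\le N$, then $\ve_i\le i$ for $i=0,1$.

{\rm(iii)} If $N=2$ and $\delta=1$, then $\ve_i\le\bar\alpha+i$ for $i=0,1$. If also $\alpha=0$, then $(S_{p,1}M)_1=0$ for general $\varphi$ and all $p\ge1$.
\end{lemma}

\begin{proof}
The $r$-th term of the complex defining $T^\mu$ is the sum of the bundles $S_\mu Q\otimes\bigotimes_j\wedge^{r_j}Q^*$ with $0\le r_j\le2$ and $\sum r_j=r$, tensored with $R(-\sum r_ja_j)$. By Bott's theorem \cite{We}, a summand $S_\gamma Q$ has $H^q\ne0$ only in the following cases:
\begin{itemize}
\item[(A)] $q=0$ and $\gamma_2\ge0$;
\item[(B)] $q=t-2$ and $\gamma_2\le1-t$; then at least $\mu_2+t-1$ of the $r_j$ are non-zero;
\item[(C)] $q=2t-4$ and $\gamma_1\le-t$; then $r\ge|\mu|+2t$.
\end{itemize}
If $\mu_2\ge-1$, then $r\ge q$ in each case, which proves (i).

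In (ii) and (iii), the Koszul complex of a general $\varphi$ is exact off $\{\fm\}\times\mathbb G$. So it is unchanged by local cohomology with respect to $\fm$. Hence $T_i^\mu$ is filtered by subquotients of the modules $H^q(S_\gamma Q)\otimes H^N_\fm(R)(-\sum r_ja_j)$ with $r-q=i+N$. Such a module vanishes in degrees above $\sum r_ja_j-N$. Admissibility excludes (C), and (ii) follows.

In (iii) we have $g=t-1$. Case (A) has $r=i+2$ and gives degrees at most $|\alpha|+\bar\alpha+i$. Case (B) forces $\mu_2=0$, hence $i=0$ and $r=t$, with all $r_j$ non-zero. It gives degrees at most $t-2+|\alpha|+\bar\alpha$. Both assertions follow.
\end{proof}

\begin{lemma}\label{horace}
Choose a column, of degree $1+u$, and let $\alpha''$ be obtained by deleting it. Then
\begin{equation}\label{del}
\begin{aligned}
\ve_0(N,\alpha)&\le\ve_0(N,\alpha'')-u,\\
\ve_1(N,\alpha)&\le\max\{\ve_1(N,\alpha'')-u,\ \ve_0(N,\alpha'')+1\}.
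\end{aligned}
\end{equation}
If $u\ge1$ and $\alpha'$ is obtained by replacing $u$ with $u-1$, then
\begin{equation}\label{hor}
\begin{aligned}
\ve_0(N,\alpha)&\le\max\{\ve_0(N,\alpha'),\ \ve_0(N-1,\alpha'')-u\},\\
\ve_1(N,\alpha)&\le\max\{\ve_1(N,\alpha'),\ \ve_1(N-1,\alpha'')-u,\ \ve_0(N-1,\alpha'')+u+1\}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi=(\varphi'',v)$ and $a=1+u$. The Koszul complex of $\varphi$ is the tensor product of that of $\varphi''$ with
$$K(v):\quad\wedge^2Q^*\otimes R(-2a)\to Q^*\otimes R(-a)\to R .$$
For $v=0$, the module $T_i^\mu(\varphi)$ is the direct sum of $T^\mu_i(\varphi'')$, of the $T_{i-1}^{\gamma}(\varphi'')(-a)$ with $S_\gamma Q\subset S_\mu Q\otimes Q^*$, and of $T_{i-2}^{\mu-(1,1)}(\varphi'')(-2a)$. With Lemma~\ref{bott}(i) this gives \eqref{del}.

For \eqref{hor}, take $\varphi'=(\varphi'',v')$ general and $v=xv'$, where $x$ is a variable. Let $\psi$ be $\varphi''$ modulo $x$. Consider the complex
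$$K':\quad\wedge^2Q^*\otimes R(-2a)\xrightarrow{v}Q^*\otimes R(-a)\xrightarrow{v'}R(-1).$$
It injects into $K(v)$ by $(1,1,x)$ and into $K(v')(-1)$ by $(x,1,1)$. Let $T_i'$ be defined like $T_i^\mu(\varphi)$, with $K'$ in place of $K(v)$. The two injections give exact sequences
$$T_i'\to T_i^\mu(\varphi)\to T_i^\mu(\psi),\qquad T_{i-1}^{\mu-(1,1)}(\psi)(1-2a)\to T_i'\to T_i^\mu(\varphi')(-1).$$
For $i=0$ the first term of the second sequence vanishes. For $i=1$ the weight $\mu-(1,1)$ is $0$-admissible in $N-1$ variables. Comparing degrees gives \eqref{hor}.
\end{proof}

Let $\kappa$ be the number of non-linear columns. Deleting all of them, we get from \eqref{del} and Lemma~\ref{bott}(ii) that
\begin{equation}\label{few}
\ve_0\le-|\alpha|\quad\text{and}\quad\ve_1\le1\qquad\text{if }\ 2(\delta+\kappa)\le N .
\end{equation}

\begin{proposition}\label{bounds}
Let $\delta=1$.
\begin{itemize}
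\item[(a)] If $N\ge3$, then $\ve_0\le0$ and $\ve_1\le2\bar\alpha+1$.
\item[(b)] If $N\ge4$, then $\ve_0\le-\min(1,|\alpha|)$ and $\ve_1\le\bar\alpha+1$.
\item[(c)] If $N\ge5$, then $\ve_1\le\max(\bar\alpha,1)$.
\item[(d)] If $N\ge6$, then $\ve_0\le-\min(2,|\alpha|)$.
\item[(e)] If $N\ge7$ and $|\alpha|\ge2$, then $\ve_1\le\bar\alpha-1$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|\alpha|$ and apply \eqref{hor} to a column with $u=\bar\alpha$. Note that $(N-1,\alpha'')$ again has $\delta=1$. The terms involving $\alpha'$ are covered by the induction hypothesis, so we only give the initial cases and bound the other terms.

(a) For $\alpha=0$ use Lemma~\ref{bott}(ii). Otherwise Lemma~\ref{bott}(iii), or the induction hypothesis, gives $\ve_0(N-1,\alpha'')\le u$ and $\ve_1(N-1,\alpha'')\le2u+1$. This suffices.

(b) For $|\alpha|\le1$ use \eqref{few}. Otherwise (a) bounds the other terms by $-u$ for $\ve_0$ and by $u+1$ for $\ve_1$.

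(c) For $\kappa\le1$ use \eqref{few}. Otherwise $|\alpha''|\ge1$, and (b) bounds the other terms by $1$ and $u$.

(d) For $|\alpha|\le2$ use \eqref{few}. Otherwise (b) bounds the other term by $-\min(1,|\alpha''|)-u\le-2$.

(e) If $|\alpha''|\le1$, then \eqref{del}, and \eqref{few} applied to $\alpha''$, give $\ve_1\le\max(1-u,1-|\alpha''|)\le u-1$. If $|\alpha''|\ge2$, then (c) and (d) bound the other terms of \eqref{hor} by $0$ and $u-1$.
\end{proof}

For linear matrices we need to improve on Lemma~\ref{bott}(ii).

\begin{proposition}\label{linear}
Let $\varphi$ be a general matrix of linear forms.

{\rm(i)} If $\delta=2$, $p\ge4$, $t\ge3$, $N\ge4$ and $(t,N)\ne(3,4)$, then $(S_{p,1}M)_{t-2}=0$.

{\rm(ii)} If $\delta=1$, $p\ge7$, $t\ge4$ and $N\ge2$, then $(S_{p,1}M)_{t-3}=0$.
\end{proposition}

\begin{proof}
\emph{Step 1. If $N=4$, $g=t\ge4$, $e\in\{2,3\}$ and $p\ge3e-2$, then $(S_{p,1}M)_{t-e}=0$.}

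Here $X\subset\PP^3$ is a surface of degree $t$. For $q\ge1$, the sheaf $L^q$ has the linear resolution $\wedge^\bullet G\otimes S_{q-\bullet}F$ on $\PP^3$. Therefore $H^i(L^q(-1))=0$ for $i>0$, and $(S_qM)_j\to H^0(L^q(j))$ is surjective for $j\ge0$ and bijective for $j\ge1$. Since $\cN_X^*=\cO_X(-t)$, the sequence \eqref{conormal} now gives an injection
$$(S_{p,1}M)_{t-e}\hookrightarrow H^1(L^{p+1}(-e)).$$

View $\varphi$ as a $4\times t$ matrix of linear forms on $\PP(\bar F)$. It has rank $\ge3$ everywhere, because $2(t-2)>t-1$. So $L$ embeds $X$ in $\PP(\bar F)$. By the vanishing above, $\cG=L^3(-1)$ is $0$-regular for this embedding. Hence $\cG$ has a linear resolution on $\PP(\bar F)$ \cite[Prop.~1.8.8]{La}. Tensor this resolution with a $0$-regular sheaf on $X$. The resulting homology sheaves are supported on a surface, so they have no $H^i$ for $i\ge3$, and the usual chase shows that the tensor product is $0$-regular. Thus $\cG^e$ is $0$-regular, and $H^1(L^q(-e))=0$ for $q\ge3e-1$.

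\smallskip
\emph{Step 2. Let $(t,N,g)$ be $(3,N,N-1)$ with $N\ge5$, or $(4,5,6)$. Then $(S_{p,1}M)_1=0$ for $p>h:=\dim(\wedge^2M)_1$.}

Consider the $\Sym\bar F$-module $\cH=\bigoplus_{p\ge1}(S_{p,1}M)_1$, graded by $p-1$. By \eqref{hook} it is the quotient of $R_1\otimes\wedge^2\bar F\otimes\Sym\bar F$ by the Koszul relations from $\wedge^3\bar F$ and by the elements $v\wedge y$, where $v$ is a column and $y\in\bar F$. (The relations $(y\wedge y')\otimes v$ follow from these.) So $\cH$ has $h$ generators of degree zero and linear relations.

We claim that $\cH$ has finite length. Its fibre at a point $w:\bar F\to k$ of $\PP(\bar F)$ is $\ker w\otimes R_1$ modulo the elements $w(y)v-y\otimes w(v)$. Let $\xi$ be a functional on $\ker w\otimes R_1$ of rank $\rho$, where $1\le\rho\le t-1$. Killing these elements imposes $\rho+1$ independent linear conditions on each column: $\rho$ from the $y\in\ker w$, and one more. The pairs $(w,\xi)$, up to scalars, depend on $t-2+\rho(t-1+N-\rho)$ parameters. In our cases this number is less than $(\rho+1)g$, which proves the claim.

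Hence $h+t-1$ general linear relations already define a module of finite length. By its Buchsbaum--Rim resolution, that module vanishes in degrees $\ge h$.

\smallskip
\emph{Step 3. {\rm(i)} holds for $t=3$, and {\rm(ii)} holds for $t=4$.}

Both statements concern degree one. If we juxtapose two matrices in disjoint sets of variables, then the pairs $(N,g)$ add, and so do the spaces $(S_{p,1}M)_1$.

Let $t=3$. We have $(\wedge^2M)_1=0$ for $(N,g)=(2,2)$ by Lemma~\ref{bott}(iii). The same holds for $(3,3)$. Indeed, the generic skew matrix has $M=(x,y,z)(1)$, and the expression $l_1\cdot(l_2\wedge l_3)$ in linear forms is symmetric in $l_1,l_2$ and skew in $l_2,l_3$, hence zero. So $(\wedge^2M)_1=0$ for $(N,N)$ whenever $N\ge2$. Removing a column gives $h\le3$ for $(N,N-1)$, and Step 2 applies.

Let $t=4$ and $p\ge7$. The vanishing holds for $(2,3)$ by Lemma~\ref{bott}(iii) and for $(4,4)$ by Step 1. It follows for $(3,4)$ by setting a variable equal to zero, and for $(4,5)$ by adding a column. Two copies of $(2,3)$ give $(\wedge^2M)_1=0$ for $(4,6)$. Adding a variable gives $h\le6$ for $(5,6)$, and Step 2 applies. Every pair $(N,N+1)$ with $N\ge2$ is one of these four pairs plus copies of $(4,4)$.

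\smallskip
\emph{Step 4.} Specialize one column to $xy$, where $x$ is a variable and $0\neq y\in\bar F$. The kernel of $S_{p,1}M\to S_{p,1}(M/Ry)$ is then killed by $x$. So there is an exact sequence
$$S_{p,1}(M/Ry)(-1)\xrightarrow{x}S_{p,1}M\to S_{p,1}(M/xM)\to0 .$$
The outer terms belong to general matrices with the same $\delta$, with $(t,N)$ replaced by $(t-1,N)$ and $(t,N-1)$. We conclude by induction. The initial cases in $t$ are given by Step 3. Those in $N$ are given by Step 1 for (i) and by Lemma~\ref{bott}(iii) for (ii).
\end{proof}

\section{The codimension of the determinantal locus}

We keep the assumptions $\ub=0$ and $a_0\ge1$, and we let $\varphi$ be general. We begin with curves, which are needed for the zero dimensional case. That the first exceptional locus below is not a component was observed in \cite[Ex.~4.1]{K11}.

\begin{proposition}\label{curves}
Let $n=c+1$ and $c\ge6$, and assume $c\ge9$ if $t\ge4$ and $\varphi$ is linear. Then $X$ is unobstructed and $\dim W=\lambda$. The codimension of $W$ is $\dim(S_{c-2,1}M)_\nu$. It equals $c-2$ if $t=2$ and $\ua=(1,\dots,1,2)$, it equals $c(c-2)$ if $t=3$ and $\ua=(1,\dots,1)$, and it is $0$ otherwise.
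\end{proposition}

\begin{proof}
We apply Corollary~\ref{general}, with $T_0=S_{c-2,1}M$ and $\nu=t-3+|\alpha|$. The space $(T_0)_\nu$ vanishes in the following cases: for $|\alpha|\ge2$ by Proposition~\ref{bounds}(d); for $|\alpha|=1$ and $t\ge3$ by Proposition~\ref{linear}(i), applied to the linear columns; for $\alpha=0$ and $t\ge4$ by Proposition~\ref{linear}(ii); and trivially for $\nu<0$.

In the two remaining cases $\nu=0$, so $(T_0)_\nu=S_{c-2,1}\bar F$ has the stated dimension. Moreover $H^1(\cO_X(1))=0$ by \eqref{can}. As $X$ is a smooth curve, $H^1(\cN_X)=0$.
\end{proof}

Now let $n=c$ and $d=\deg X$. Let $a'\le m$ be the two largest of the $a_j$. Thus $\ua$ is exceptional precisely when $|\alpha|-\bar\alpha\le1$, that is, $\ua=(1,\dots,1,a',m)$ with $a'\le2$. In that case $\nu-m=t+a'-4$, and we put
\begin{equation}\label{s}
s=\dim(S_{c-2}M)_{t+a'-4}=\sum_J(-1)^{|J|}\binom{t+c-3-|J|}{t-1}\binom{t+a'-4+c-\sum_{j\in J}a_j}{c}.
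\end{equation}
Here $J$ runs over the sets of columns, and $\binom xy=0$ for $x<y$. The second equality is read off from the resolution of $S_{c-2}M$. Note that $s>0$ unless $(t,a')=(2,1)$.

\begin{lemma}\label{pairs}
Let $c\ge5$, and let $\ua$ be exceptional with $m\ge2$. Let $V$ be defined by deleting the $r\in\{1,2\}$ columns of degree $m$, and let $\lambda'$ be its expected dimension. Let $\mathcal V$ be an irreducible subvariety of the Hilbert scheme passing through $(V)$. Near $(X)$, the sets of $d$ points lying on members of $\mathcal V$ near $(V)$ form an irreducible subset of the postulation Hilbert scheme, of dimension $\dim\mathcal V+rd$. Moreover $\lambda'+rd=\lambda+rs$.
\end{lemma}

\begin{proof}
Put $j_0=t+m-2\ge\nu$. The ideal $I_V$ is generated in degrees $\le j_0$, and it agrees with $I$ in these degrees. By \eqref{can}, the Hilbert function satisfies $H_X(j)=d$ for $j>j_0$.

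Since $V$ is smooth and connected of dimension $r$, the pairs $X'\subset V'$ near $X\subset V$ with $(V')\in\mathcal V$ form an irreducible family of dimension $\dim\mathcal V+rd$. For these pairs $H_{X'}\ge H_X$ by semicontinuity, while $H_{X'}\le\min(H_V,d)$. So $H_{X'}=H_X$. Furthermore $X'$ determines $V'$, whose ideal is generated by the forms of degree $\le j_0$ vanishing on $X'$.

The remaining columns have degree less than $m$, so $\lambda=\lambda'+r\dim M_m$. By local duality, $d-\dim M_m=\dim\Hom(M,K_A)_{-m}=\dim(S_{c-2}M)_{\nu-m}=s$.
\end{proof}

We now come to the main results.

\begin{theorem}\label{main}
Let $n=c\ge6$ and $\ub=0$, and let $X$ be general in $W$. Then $\dim W=\lambda$, unless $t=2$ and $m=1$, where $\dim W=c(c+1)$.

{\rm(i)} If $\ua$ is not exceptional, then $\overline W$ is a generically smooth component of $\Hi(\PP^c)$, and every infinitesimal deformation of $X$ in $\Hi(\PP^c)$ comes from deforming $\varphi$.

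\noindent Now let $\ua$ be exceptional and $c\ge7$.

{\rm(ii)} If $a'=1$ and $m\le2$, then $X$ is unobstructed and $W$ has codimension $cd-\dim W$.

{\rm(iii)} Let $m\ge3$, and assume $c\ge10$ if $t\ge4$ and $a'=1$. Then $X$ is unobstructed and $W$ has codimension $s+e$, where
$$e=\begin{cases}c-3&\text{if }(t,a')=(2,2),\\ (c-1)(c-3)&\text{if }(t,a')=(3,1),\\ 0&\text{otherwise.}\end{cases}$$

{\rm(iv)} If $a'=m=2$ and $t\ge3$, then $X$ is unobstructed and $W$ has codimension $2s$.
\end{theorem}

\begin{proof}
We have $N=c+1\ge7$ and $\nu=t-2+|\alpha|$, and the weight $(c-2,1)$ is both $0$- and $1$-admissible. If $m\ge2$, then \eqref{del}, applied to the last column, and Proposition~\ref{bounds}(a) give $\ve_0\le-1$, so $(T_0)_\nu=0$. If $m=1$ and $t\ge3$, then $(T_0)_\nu=0$ by Proposition~\ref{linear}(i), applied after deleting two columns. In both cases $\dim W=\lambda$ by Corollary~\ref{general}. If $t=2$ and $m=1$, then $X$ consists of $c+1$ independent points, and all such sets are projectively equivalent (cf.\ \cite[Ex.~3.3]{K11}).

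(i) Delete the last column. The remaining degrees satisfy $|\alpha''|\ge2$, and their largest entry is at most $\bar\alpha$. By \eqref{del} and Proposition~\ref{bounds}(d),(e),
$$\ve_1\le\max\{(\bar\alpha-1)-\bar\alpha,\,-2+1\}=-1 .$$
So $(T_1)_\nu=0$, and Corollary~\ref{general} applies.

(ii) Here $\nu<t$, so $H_X(j)=\min(\dim R_j,d)$ for all $j$. All nearby sets of $d$ points have this Hilbert function, and the tangent space lies in $H^0(\cN_X)$. So $\Hi(\PP^c)$ is smooth of dimension $cd$ at $(X)$.

(iii) and (iv). Let $V$ be as in Lemma~\ref{pairs}, with matrix $\varphi'$ and cokernel $M'$. By \eqref{few}, $\varphi'$ has $\ve_1\le1$. The deleted columns contribute $r(m-1)\ge2$ to $|\alpha|$. Hence $T_1^{(c-2,1)}(\varphi')_\nu=0$, and Proposition~\ref{estimate} gives
\begin{equation}\label{upper}
\dim\Hom(I,A)_0\le\lambda+rs+r\dim(S_{c-3,1}M')_{\nu-m}.
\end{equation}

In (iii), $V$ is a curve of codimension $c-1$ whose own invariant $\nu$ is our $\nu-m$. By Proposition~\ref{curves}, the last term of \eqref{upper} is $e$, and $(V)$ lies on a component $\mathcal V$ of dimension $\lambda'+e$.

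In (iv), $V$ is a surface with a linear matrix and $\nu-m=t-2$. The last term of \eqref{upper} vanishes by Proposition~\ref{linear}(i). We take for $\mathcal V$ the closure of the determinantal locus of $V$. It has dimension $\lambda'$ by Corollary~\ref{general}.

In both cases Lemma~\ref{pairs} provides a family through $(X)$ whose dimension is the right hand side of \eqref{upper}. So $\Hi(\PP^c)$ is smooth of that dimension at $(X)$.
\end{proof}

One exceptional case is missing from Theorem~\ref{main}, and there generic smoothness fails.

\begin{theorem}\label{obstructed}
Let $n=c\ge5$ and $W=W(0,0;1,\dots,1,2,2)$. Its members have degree $4c$ and Hilbert function $(1,c+1,3c,4c,4c,\dots)$.

{\rm(i)} $\dim W=c^2+8c-4$, and the tangent space of $\Hi(\PP^c)$ at a general point of $W$ has dimension $c^2+12c-12$.

{\rm(ii)} Every member of $W$ is obstructed.

{\rm(iii)} If $c\ge6$, then $W$ has codimension $2c-2$ in a generically smooth component, whose general member consists of $4c$ general points on a rational normal surface scroll. Moreover $W$ lies on at least one other component.
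\end{theorem}

\begin{proof}
The $c-1$ linear columns define a smooth scroll $V$ of degree $c-1$, on which $L$ is the class of a ruling. The scheme $X$ is the intersection of two members of $|L(2)|$. This gives its degree. The Hilbert function follows from the proof of Lemma~\ref{pairs}, with $j_0=\nu=2$.

(i) We have $\dim M_1=c+3$ and $\dim M_2=3c+1$, so $\lambda=c^2+8c-4$. The $2c-2$ linear entries generate $\fm$. So the Koszul homology of all the entries is the exterior algebra on $k(-1)^{c-3}\oplus k(-2)^4$. Hence $(T_0)_2=0$ and $\dim(T_1)_2=4(c-2)$. Now use Theorem~\ref{tangent} and Corollary~\ref{general}.

(ii) By the same two results, $V$ moves in a family of dimension $h^0(\cN_V)=\lambda'=c^2+2c-6$. Lemma~\ref{pairs} gives an irreducible closed subset $\Sigma\supset W$ of dimension $c^2+10c-6$. Its general member $X'=\Proj(A')$ consists of $4c$ general points on such a scroll $V$. We bound the tangent space at $(X')$.

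Let $U=k^{c-1}$ be the space of linear columns and let $D=L^{-1}(1)$. The columns give a surjection $U\otimes\cO_V\to D$; let $\cE$ be its kernel. We have $(I_V)_2=\wedge^2U$. By \eqref{conormal} and the formula for $\Psi$, the kernel of $\wedge^2U\otimes\cO_V\to\cN_V^*(2)=\cE\otimes D$ is $\wedge^2\cE$. Dualizing, we get
$$0\to\cN_V\to\wedge^2U^*\otimes\cO_V(2)\to\cQ\to0,\qquad\cQ=(\wedge^2\cE^*)(2).$$
A tangent vector at $(X')$ restricts to a map $(I_V)_2\to A'_2=H^0(\cO_V(2))$, that is, to a section of the middle bundle. At each point of $X'$ this map factors through the conormal space of $V$. So its image in $\cQ$ vanishes on $X'$. The tangent vectors with zero restriction lie in $H^0(\cN_{X'/V})$, of dimension $8c$. Therefore
\begin{equation}\label{Xprime}
\dim\Hom(I_{X'},A')_0\le c^2+10c-6+h^0(\cQ\otimes\mathcal I_{X'/V}).
\end{equation}

We claim that the last term is $0$ for $c\ge6$, and at most $1$ for $c=5$. It suffices to check this on one set of $4c$ points of $V$.

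Let $\Gamma\simeq\PP^1$ be a smooth hyperplane section. Since $H^0(L^{-1})=0$, the maps $U\to H^0(D)\to H^0(D|_\Gamma)$ are injective. They are bijective, because $\deg D|_\Gamma=c-2$. So $\cE|_\Gamma$ is a sum of copies of $\cO_{\PP^1}(-1)$. Hence $\cQ|_\Gamma$ and $\cQ(-1)|_\Gamma$ are sums of line bundles of degree $2c$ and $c+1$ respectively.

Take $2c+1$ points on $\Gamma$, then $c+2$ points on a second such section $\Gamma'$ and off $\Gamma$, and finally the $D^2=c-3$ base points of a general pencil $\langle u_1,u_2\rangle\subset U$. This makes $4c$ points. A section of $\cQ$ vanishing at them vanishes on $\Gamma$, and then on $\Gamma'$. It thus yields a section $\sigma$, vanishing at the base points, of
$$\wedge^2\cE^*=\ker(\wedge^3U^*\otimes D\to\wedge^4U^*\otimes D^{\otimes2}).$$
As $H^1(D^{-1})=H^1(L(-1))=0$, we can write $\sigma=u_1\omega_1+u_2\omega_2$ with $\omega_i\in\wedge^3U^*$. Up to scalars, the only relation between $u_1$ and $u_2$ with coefficients in $U$ is the Koszul relation. So there is $\theta\in\wedge^4U^*$ with
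$$v\wedge\omega_1=u_2(v)\,\theta,\qquad v\wedge\omega_2=-u_1(v)\,\theta\qquad\text{for all }v\in U^*.$$
Since $\dim U\ge4$, the element $\theta$ determines $\sigma$. This settles $c=5$. If $c\ge6$, the $3$-vector $\omega_1$ is annihilated by a space of vectors of dimension $c-2>3$. So $\omega_1=0$, whence $\theta=0$ and $\sigma=0$. The claim is proved.

By \eqref{Xprime} and (i), the tangent space at a general point of $\Sigma$ is strictly smaller than at a general point of $W\subset\Sigma$. So the general point of $W$ is singular on $\Hi(\PP^c)$, and hence so is every point of $W$.

(iii) For $c\ge6$, \eqref{Xprime} shows that $\Sigma$ is a generically smooth component, and $\dim\Sigma-\dim W=2c-2$. By semicontinuity, the quadrics through any member of $\Sigma$ cut out a set of dimension at least $2$.

Deleting only the last column of $\varphi$ gives a smooth curve $Y\supset X$ of degree $2c-1$. By \eqref{can} it has genus $\gamma=c-1$, so $H_Y(2)=3c=H_X(2)$. As in Lemma~\ref{pairs}, every pair $X''\subset Y''$ near $X\subset Y$ satisfies $H_{X''}=H_X$, and $X''$ and $Y''$ lie on the same quadrics.

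The smooth non-degenerate curves of degree $2\gamma+1$ and genus $\gamma$ in $\PP^{\gamma+1}$ form an irreducible family. Since $\gamma>3$, its general member $Y''$ is not hyperelliptic and has $H^0(\omega_{Y''}^{-1}(1))=0$. By Green and Lazarsfeld \cite[Thm.~2]{GL}, the ideal of a linearly normal curve of degree $2\gamma+1$ with these two properties is generated by quadrics. So the quadrics through $X''$ cut out a curve, and $(X'')\notin\Sigma$. Thus a general point of $W$ lies on a second component.
\end{proof}

\begin{corollary}\label{component}
Let $n=c\ge6$ and $\ub=0$. Then $\overline W$ is an irreducible component of $\Hi(\PP^c)$ if and only if either $\ua$ is not exceptional, or $t=2$ and $\ua=(1,\dots,1,m)$ with $m\ne2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(i) we may assume that $\ua$ is exceptional. The proofs of Theorem~\ref{main}(ii) and of \eqref{upper} are also valid for $c=6$.

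Let $(t,a')=(2,1)$. For $m=1$ we have $\dim W=cd$. For $m=2$ we have $\lambda=c^2+4c-2<c(2c+1)=cd$, as in \cite[Ex.~4.1]{K11}. For $m\ge3$ we have $\nu-m<0$, so the right hand side of \eqref{upper} is $\lambda$.

Let $(t,a')\ne(2,1)$. If $m\ge2$, Lemma~\ref{pairs} gives a family through $(X)$ of dimension $\lambda+rs>\lambda$. If $m=1$, then $t\ge3$ and
$$cd=g\binom{t+c-2}{t-1}\ge g\binom{t+c-2}{2}\ge g\big(c(t-1)+1\big)=g\dim M_1>\lambda .\qedhere$$
\end{proof}

\begin{remark}
The bound $c\ge6$ in Theorem~\ref{main}(i) is sharp. Take $c=5$, $t=2$ and $\ua=(1,1,2,2,2,2)$, so that $\nu=4$. The Koszul homology of the entries is that of eight general binary quadrics. So $H_1$ has $H_1(x^2,xy,y^2;k[x,y])$ as a direct summand, and this is non-zero in degree $4$. By Corollary~\ref{general}, $\overline W$ is not a generically smooth component.
\end{remark}

We end with the case whose unobstructedness was left open in \cite[Ex.~4.23]{K11}. The idea is to pull back Pinkham's second component of the deformation space of the cone over the rational normal quartic \cite{Pi}.

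\begin{example}\label{open}
\emph{A general $X$ in $W(0,0;2,2,4,4)\subset\Hi(\PP^3)$ is unobstructed, and $W$ is a divisor in a component of dimension $130$.}

Here $\ell=12$, $\nu=8$ and $\lambda=129$. The quadratic entries $u_1,\dots,u_4$ define a complete intersection whose socle is spanned by a quartic $u_0$. Hence $(T_0)_8=0$ and $\dim(T_1)_8=1$. Let $\Lambda$ be the space of $2\times4$ matrices over $k$. We can write $\varphi=\sum_{i=0}^4u_iB_i$ with homogeneous $B_i\in\Lambda\otimes R$ which are linearly independent modulo $\fm$. Since $\bH=k$, the last term of \eqref{four} is $H^5$ of the complex $(\wedge^\bullet\Lambda\otimes R,\ \varphi\wedge-)$, twisted by $-12$. Its degree zero part is spanned by $\beta=B_0\wedge\dots\wedge B_4$. Indeed, $\beta$ is a cocycle of the right degree, and it is not a coboundary because it is non-zero modulo $\fm$.

Now regard the entries of the $B_i$, and the $u_i$, as indeterminates of bidegrees $(1,0)$ and $(0,1)$. Over this polynomial ring the minors still have codimension $3$, so \eqref{four} applies, with $\ell=(4,4)$. In its last term, $\beta$ has bidegree $(4,-1)$. Lift $\beta$ to a first order deformation $(d_i+z\,d_i')_{i=1,2,3}$ of the Eagon--Northcott complex. We may choose the lift bihomogeneous and invariant under $\mathrm{SL}_2\times\mathrm{SL}_4\times\mathrm{SL}_5$. The entries of $d_2'$ and $d_3'$ then have bidegree $(5,0)$, so they do not involve the $u_i$. Thus $d_2'd_3'$ is an equivariant function of $(B_0,\dots,B_4)$ with values in $S_2k^2\otimes\wedge^2k^4$.

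A general $2\times4$ matrix of linear forms in five variables is equivalent to the Hankel matrix. Its stabilizer contains a copy of $\mathrm{SL}_2$ acting irreducibly on $k^2$ and on $k^4$. This group has no invariants in $S_2k^2\otimes\wedge^2S_3k^2=S_2k^2\otimes(S_4k^2\oplus k)$. So $d_2'd_3'=0$, and $(d_2+zd_2')(d_3+zd_3')=0$ holds exactly.

Specialize back to $R$. Since $\Ext^2_R(A,R)=0$, the map $d_1+zd_1'$ extends, order by order in $z$, to a map annihilating $d_2+zd_2'$. We obtain a formal curve in $\Hi(\PP^3)$ through $(X)$. Its tangent vector maps to $\beta\ne0$, so it is not tangent to $\overline W$. Hence some component through the general point $(X)$ strictly contains $\overline W$. The codimension of $W$ is therefore at least $1=\dim(T_1)_8$, and Corollary~\ref{general} finishes the proof.
\end{example}

\end{document}
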